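\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cg}{\mathrm{g}}
\newcommand{\Om}{\Omega}
\newcommand{\nh}{\nabla_\cH}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Z}{\mathscr Z}
\newcommand{\F}{\mathscr F}
\newcommand{\tr}{\operatorname{trace}}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title{Strict starshapedness of capacitary potentials in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every Carnot group the capacitary potential of a uniformly starshaped condenser is strictly starshaped, for a class of fully nonlinear equations which contains the horizontal $q$-Laplacean, $2\le q\le\infty$. For the $q$-Laplacean, plain starshapedness of the condenser suffices when $1<q\le2$, and for all $q<\infty$ in groups of step two. It does not suffice when $q=\infty$.
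\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Dragoni, Garofalo and Salani proved in \cite{DGS} that, for a large class of fully nonlinear equations in Carnot groups, the capacitary potential of a starshaped condenser has starshaped superlevel sets. In other words, the potential does not increase along the orbits of the group dilations. This leaves open whether it decreases at a positive rate, whether a level set can contain an arc of an orbit, and whether the level sets are hypersurfaces at all. In this paper we address these questions. Our results cover:
\begin{itemize}
\item the horizontal $q$-Laplacean $\Delta_{\cH,q}$, $1<q<\infty$;
\item the horizontal $\infty$-Laplacean $\Delta_{\cH,\infty}$;
\item the horizontal Pucci operators.
\end{itemize}

\medskip

Let $\G$ be a Carnot group of step $k\ge2$, with Lie algebra $\cg=\cg_1\oplus\dots\oplus\cg_k$, $m=\dim\cg_1$, and dilations $\delta_\la$. We identify $\G$ with $\cg=\R^N$ by the exponential map, so that the identity is $0$. We write $xy$ for the group product and $|x|$ for the \emph{Euclidean} norm. The dilations centered at $p$ are $\delta^p_\la x=p\,\delta_\la(p^{-1}x)$, and $\Z$ is the infinitesimal generator of $\delta_\la$.

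\begin{defi}
An open set $U$ is \emph{starshaped with respect to} $p\in U$ if $\delta^p_\la(U)\subset U$ for $0<\la\le1$. It is \emph{starshaped} if this holds for $p=0$, and \emph{uniformly starshaped} if it holds for all $p$ near $0$.
\end{defi}

A bounded $C^1$ domain containing $0$ which is strictly starshaped in the usual sense, i.e., $\langle\Z,\nu\rangle>0$ on its boundary, is uniformly starshaped (Proposition \ref{P:C1}).

A \emph{condenser} is a pair of bounded open sets with $0\in\Om_1\subset\overline\Om_1\subset\Om_0$. It is called (uniformly) starshaped if both sets are. We put $\Om=\Om_0\setminus\overline\Om_1$. A \emph{potential} is a function $f\in C(\G)$ with $0\le f\le 1$ such that
\begin{equation}\label{cap}
\F(\nh f,\nh^2f)=0\ \text{ in }\Om,\qquad f=1\ \text{ on }\overline\Om_1,\qquad f=0\ \text{ on }\G\setminus\Om_0 .
\end{equation}
Thus, as in \cite{DGS}, continuity up to the boundary is a standing assumption. The equation is understood in the viscosity sense, and for $\Delta_{\cH,q}$, $q<\infty$, in the weak sense.

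\begin{defi}\label{D:strict}
A potential $f$ is \emph{strictly starshaped} if for every compact $K\subset\{0<f<1\}$ there is $c>0$ such that
\[
f(g\,\delta_{e^\tau}x)\le f(x)-c\tau\qquad\text{for }x\in K,\quad 0<\tau\le c,\quad |g|\le c\tau .
\]
\end{defi}

This implies that $\Z f\le -c$ on $K$ wherever $\Z f$ exists, and that every level set $\{f=\ell\}$, $0<\ell<1$, is a Lipschitz hypersurface transversal to $\Z$ (Proposition \ref{P:graph}).

We consider functions $\F:\R^m\times\mathscr S_m(\R)\to\R$, where $\mathscr S_m(\R)$ is the space of symmetric $m\times m$ matrices, with the following properties:
\begin{itemize}
\item[(i)] $\F(\xi,M)\le\F(\xi,M')$ whenever $M\le M'$;
\item[(ii)] $\F(\xi,M)\ge0$ implies $\F(a\xi,bM)\ge0$ whenever $0<a\le b$;
\item[(iii)] if $u,v\in C(\overline\Om)$ are a viscosity subsolution and a viscosity supersolution in $\Om$, and $u\le v$ on $\p\Om$, then $u\le v$ in $\Om$.
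\end{itemize}
These are the hypotheses of \cite{DGS} for operators that do not depend on the point or on $f$, together with stability under $f\mapsto cf$, $c>0$. Let $\Phi(s)=(2\pi)^{-1/2}\int_{-\infty}^se^{-t^2/2}dt$, regarded as a homeomorphism of $[-\infty,\infty]$ onto $[0,1]$.

\begin{teo}[Uniformly starshaped condensers]\label{T:main}
Let $\G$ be any Carnot group and let $\F$ satisfy {\rm(i)--(iii)}. Suppose that $\Om_0\subset\{|x|<R\}$, and that $\Om_0,\Om_1$ are starshaped with respect to every $p$ with $|p|<r$. Then every potential $f$ is strictly starshaped, and
\begin{equation}\label{gauss}
f(\delta_\la x)\le\Phi\big(\Phi^{-1}(f(x))-\gamma\log\la\big)\qquad\text{for all }x\in\G,\ \la\ge1,
\end{equation}
where $\gamma>0$ depends only on $\G$, $r$ and $R$.
\end{teo}

The constant $\gamma$ does not depend on $\F$, and no regularity of $f$ is needed. It is natural to ask whether uniformity can be dropped, that is, whether strictness holds under exactly the geometric hypothesis of \cite{DGS}. The answer depends on the operator.

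\begin{teo}[Arbitrary starshaped condensers]\label{T:q}
Let $f$ be the potential of a starshaped condenser for $\Delta_{\cH,q}$. Suppose that either
\begin{itemize}
\item[(a)] $1<q\le2$ and $\G$ is any Carnot group, or
\item[(b)] $2<q<\infty$ and $\G$ has step two.
\end{itemize}
Then $f$ is strictly starshaped. It is also locally Lipschitz in $\Om$ for the Euclidean distance.
\end{teo}

\begin{teo}[Failure for $q=\infty$]\label{T:ex}
In the step two group $\mathbb H^1\times\R$ there is a starshaped condenser whose potential for $\Delta_{\cH,\infty}$ has the following property: for each $\ell\in(0,1)$, the level set $\{f=\ell\}$ contains an arc $\{\delta_\la x\mid 1\le\la\le2\}$.
\end{teo}

Theorems \ref{T:main} and \ref{T:q}(a), with Section \ref{S:models} and Proposition \ref{P:C1}, give the whole range of exponents in all groups.

\begin{cor}\label{C:all}
Let $\G$ be any Carnot group and $1<q\le\infty$. The potential for $\Delta_{\cH,q}$ of a uniformly starshaped condenser is strictly starshaped. In particular, this holds when $\Om_0,\Om_1$ are strictly starshaped $C^1$ domains.
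\end{cor}

One case is left open: we do not know whether uniformity can be dropped when $2<q<\infty$ and $k\ge3$.

\medskip

In $\R^N$, lower bounds for the radial derivative of $q$-capacitary potentials go back to Lewis \cite{L}; for starlike Lipschitz rings see Lewis and Nystr\"om \cite{LN}. In Carnot groups, strict starshapedness for $q=2$ originates with Danielli and Garofalo \cite{DG}, and rests on the fact that $\Z f$ is harmonic. The closest nonlinear result is due to Fogagnolo and Pinamonti \cite{FP}. They work in the Heisenberg group, with $1<q<\infty$ and strictly starshaped $C^1$ domains satisfying uniform gauge ball conditions. They prove that $\Z f\le-c<0$ wherever $f$ is differentiable, and deduce strict starshapedness of the level sets when $f\in C^1$. Their barriers come from the explicit fundamental solution, and they raise the question of more general Carnot groups. Corollary \ref{C:all} treats all groups without ball conditions. In the Heisenberg group, Theorem \ref{T:q} removes strictness and smoothness of the domains as well. Our estimates are interior ones, whereas the bound in \cite{FP} is uniform up to the boundary.

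The proof of Theorem \ref{T:main} modifies the starshaped envelope of \cite{DGS}. We take a penalized supremum over a small ball of maps $x\mapsto g\,\delta_\la x$, in the spirit of the sup-convolutions of \cite{W1}. The new observation is that the dilations centered at a contact point fix that point but change the gradient there. This produces a second order gain, which exactly pays for a Gaussian change of the dependent variable. The role of $\Phi$ is reminiscent of \cite{BL}.

Theorem \ref{T:q}(a) follows the pattern of the gradient estimate of Bombieri, De Giorgi and Miranda \cite{BDM}, with cut-offs that are functions of $f$. It needs no continuity of $\nh f$, which is not known in arbitrary step, see \cite{G2}. Part (b) is closer to Korevaar's method \cite{K}. Right-invariant derivatives were used for gradient bounds in \cite{G1}, and the iteration of fractional difference quotients comes from \cite{C,Do}.

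\medskip

The paper is organized as follows. Section \ref{S:cg} collects what we need on Carnot groups, and Section \ref{S:models} what we need on the model equations. Section \ref{S:star} discusses the notions of starshapedness. Theorems \ref{T:main}, \ref{T:q} and \ref{T:ex} are proved in Sections \ref{S:proof}, \ref{S:q} and \ref{S:ex}.

\section{Carnot groups}\label{S:cg}

We refer to \cite{Fo} for background. The layers satisfy $[\cg_1,\cg_j]=\cg_{j+1}$, with $\cg_{k+1}=\{0\}$, and we take them orthogonal. The automorphism $\delta_\la$ multiplies $\cg_j$ by $\la^j$. We have $x^{-1}=-x$ and $xx=2x$. Lebesgue measure is bi-invariant, and $Q=\sum_j j\dim\cg_j$ is the homogeneous dimension. Each $x\ne0$ is uniquely $\delta_s\theta$, with $s>0$ and $\theta$ in the Euclidean unit sphere $\Sigma$, and $(s,\theta)$ are smooth coordinates on $\G\setminus\{0\}$.

An orthonormal basis of $\cg_1$ gives left-invariant fields $X_1,\dots,X_m$. We put $\nh\vf=(X_i\vf)$ and $\nh^2\vf=\frac12(X_iX_j\vf+X_jX_i\vf)$. For $\vf\in C^2$ these are determined by the expansion
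\begin{equation}\label{taylor}
\vf(xa)=\vf(x)+\langle\nh\vf(x),a\rangle+\tfrac12\langle\nh^2\vf(x)a,a\rangle+o(|a|^2),\qquad a\in\cg_1 .
\end{equation}
For $\zeta=(\tau,g)\in\R\times\G=\R^{1+N}$ we define the \emph{similarity}
\[
S_\zeta x=g\,\delta_{e^\tau}x .
\]
Then $\nh(\vf\circ S_\zeta)=e^\tau(\nh\vf)\circ S_\zeta$ and $\nh^2(\vf\circ S_\zeta)=e^{2\tau}(\nh^2\vf)\circ S_\zeta$.

Let $d$ be the Carnot--Carath\'eodory distance and $B(x,r)$ its balls. On bounded sets, $|yx^{-1}|$, $|x^{-1}y|$ and $|y-x|$ are comparable, and $d(x,y)\le C|y-x|^{1/k}$. We use the Poincar\'e inequality $\int_B|\phi-\phi_B|\le Cr\int_B|\nh\phi|$ on balls $B$ of radius $r$, see \cite{J}. For compactly supported $\phi$ we also use the following consequence of the representation through Folland's fundamental solution:
\begin{equation}\label{riesz}
|\phi(x)|\le C\int|\nh\phi(y)|\,d(x,y)^{1-Q}dy\qquad\text{for a.e. }x.
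\end{equation}

Put $D_g\phi(x)=\phi(gx)-\phi(x)$. If $K$ is compact and $K'$ is a neighborhood of $K$, then for small $g$
\begin{equation}\label{frac}
\|D_g\phi\|_{L^1(K)}\le C|g|^{1/k}\|\nh\phi\|_{L^1(K')} .
\end{equation}
To see this, take $r=C|g|^{1/k}\ge d(x,gx)$ and let $\phi_r(x)$ be the mean of $\phi$ on $B(x,r)$. Integration along horizontal curves bounds $\phi-\phi_r$ in $L^1$ near $K$ by $r\|\nh\phi\|_{L^1(K')}$. The Poincar\'e inequality on $B(x,2r)$ gives a bound of the same order for $D_g\phi_r$.

\begin{lemma}\label{L:boot}
Let $U$ be open, $u\in C(U)$, $|u|\le1$ and $\nh u\in L^1_{loc}(U)$. Suppose that for each compact $K\subset U$ there are a compact $K'\subset U$ and $C>0$ such that, for small $g$,
\begin{equation}\label{boot}
\sup_K|D_gu|+\|\nh D_gu\|_{L^1(K)}\le C\|D_gu\|_{L^1(K')} .
\end{equation}
Then $u$ is locally Lipschitz for the Euclidean distance, with bounds depending only on $U$ and on the data in \eqref{boot}.
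\end{lemma}

\begin{proof}
Let $\omega_K(g)=\|D_gu\|_{L^1(K)}$. Suppose that $\omega_K(g)\le C_K|g|^\theta$ for all $K$ and small $g$; this is true for $\theta=0$. Since $D_{2g}u=2D_gu+D_gD_gu$, \eqref{frac} and \eqref{boot} give
\[
\omega_K(g)\le\tfrac12\omega_K(2g)+C|g|^{\theta'}
\]
for any $\theta'\le\theta+1/k$. Take $\theta'\neq1$ and iterate until $2^ng$ has a fixed small size. We obtain $\omega_K(g)\le C|g|^{\min\{\theta',1\}}$. After finitely many such steps $\omega_K(g)\le C|g|$, and then $\sup_K|D_gu|\le C|g|$ by \eqref{boot}.
\end{proof}

\section{The model equations}\label{S:models}

A function $\vf$ \emph{touches $u$ from above} at $x_0$ if $\vf\ge u$ near $x_0$, with equality at $x_0$. A continuous $u$ is a viscosity subsolution if $\F(\nh\vf,\nh^2\vf)\ge0$ at $x_0$ whenever a $C^2$ function $\vf$ touches $u$ from above at $x_0$. Supersolutions are defined symmetrically.

\subsection{The horizontal $q$-Laplacean}
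This is $\Delta_{\cH,q}u=\sum_iX_i(|\nh u|^{q-2}X_iu)$, $1<q<\infty$. Its weak solutions are preserved by composition with similarities. We use the following known facts.
\begin{itemize}
\item[(P1)] Weak solutions are locally H\"older continuous. They satisfy the Harnack inequality when nonnegative, the weak comparison principle, and the Caccioppoli inequality $\int_{B(x,r)}|\nh u|^q\le Cr^{Q-q}(\operatorname{osc}_{B(x,2r)}u)^q$. See \cite{CDG,D}.
\item[(P2)] For linear equations $\sum X_i(a_{ij}X_ju)=0$ with measurable, bounded and uniformly positive definite $(a_{ij})$, the Harnack and Caccioppoli inequalities hold, and so does the local bound of $\sup|u|$ by $\|u\|_{L^1}$. The constants depend on $(a_{ij})$ only through its ellipticity ratio. See \cite{CDG}.
\item[(P3)] For $q\ge2$, continuous weak solutions and viscosity solutions coincide, and (iii) holds in every bounded open set \cite{B}.
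\item[(P4)] In groups of step two, $\nh u$ is locally H\"older continuous for every weak solution $u$. See \cite{CM}, and \cite{MZ} for the Heisenberg group.
\end{itemize}
For $q\ge2$ the operator corresponds to
\begin{equation}\label{Lxi}
\F(\xi,M)=|\xi|^{q-2}\mathscr L_\xi M,\qquad \mathscr L_\xi M=\tr M+(q-2)\frac{\langle M\xi,\xi\rangle}{|\xi|^2},
\end{equation}
with $\F(0,M)=0$ if $q>2$. So (i)--(iii) hold.

\subsection{The horizontal $\infty$-Laplacean}
Here $\F(\xi,M)=\langle M\xi,\xi\rangle$. Conditions (i) and (ii) are clear, and (iii) is proved in \cite{W2,B}. We also need the following fact.
\begin{itemize}
\item[(P5)] For every condenser, the data in \eqref{cap} have a $d$-Lipschitz extension $f$ to $\G$ such that $\operatorname{Lip}(f;\overline U)=\operatorname{Lip}(f;\p U)$ for every open $U\subset\Om$ \cite{PSSW}. This $f$ is the potential for $\Delta_{\cH,\infty}$ \cite{BC,W2,DMV}.
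\end{itemize}

\subsection{Uniformly elliptic operators}
A uniformly elliptic and positively homogeneous $\F=\F(M)$, such as a Pucci operator, satisfies (i) and (ii). For (iii) see \cite{W1}.

\section{Starshaped sets and strictly starshaped potentials}\label{S:star}

\begin{prop}\label{P:C1}
A bounded $C^1$ domain $U\ni0$ whose outer normal satisfies $\langle\Z,\nu\rangle>0$ on $\p U$ is uniformly starshaped.
\end{prop}

\begin{proof}
The generator $\Z_p$ of $\delta^p_\la$ depends continuously on $p$, so $\langle\Z_p,\nu\rangle>0$ on $\p U$ for $p$ near $0$. If an orbit $\delta_\la^px$, $x\in U$, left $U$ as $\la$ decreases from $1$, we would have $\langle\Z_p,\nu\rangle\le0$ at the first exit point.
\end{proof}

\begin{lemma}\label{L:cone}
For each $r>0$ there is $c_0\in(0,1]$ with the following property. If $0<\tau\le1$ and $|g|\le c_0\tau$, then $S_{(\tau,g)}=\delta^p_{e^\tau}$ for some $|p|<r$.
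\end{lemma}

\begin{proof}
We must solve $p\,\delta_{e^\tau}(p^{-1})=g$. The left side vanishes at $\tau=0$, so it equals $\tau H(\tau,p)$ with $H$ smooth and $H(\tau,0)=0$. The differential $D_pH(\tau,0)$ multiplies $\cg_j$ by $(1-e^{j\tau})/\tau$, and so is invertible for all $\tau\in[0,1]$. By the inverse function theorem and compactness, the image of $\{|p|<r\}$ under $H(\tau,\cdot)$ contains a ball about $0$ that is independent of $\tau$.
\end{proof}

\begin{prop}\label{P:graph}
If $f$ is a strictly starshaped potential, there is a locally Lipschitz function $\varrho:\Sigma\times(0,1)\to(0,\infty)$ such that
\[
\{f=\ell\}=\{\delta_{\varrho(\theta,\ell)}\theta\mid\theta\in\Sigma\},\qquad 0<\ell<1 .
\]
\end{prop}

\begin{proof}
Along each orbit $f$ goes from $1$ to $0$, and it is strictly decreasing while $0<f<1$. This defines $\varrho$. Let $\ell$ range in a compact subset of $(0,1)$, and let $(\theta',\ell')$ be close to $(\theta,\ell)$. Put $s=\varrho(\theta,\ell)$ and $\tau=C(|\theta-\theta'|+|\ell-\ell'|)$. Then $\delta_{se^\tau}\theta'=g\,\delta_{e^\tau}(\delta_s\theta)$ with $g=\delta_{se^\tau}(\theta'\theta^{-1})$. For large $C$ we have $|g|\le c\tau$, and hence $f(\delta_{se^\tau}\theta')\le\ell-c\tau\le\ell'$. Thus $\varrho(\theta',\ell')\le e^\tau\varrho(\theta,\ell)$, and we conclude by symmetry.
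\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

The following lemma gives the second order gain.

\begin{lemma}\label{L:gain}
Let $\zeta_0=(\tau_0,g_0)$ and $y_0=S_{\zeta_0}x_0$. Suppose that $\vf$ and $P$ are $C^2$, and that
\begin{equation}\label{touch}
v(S_\zeta x)+P(\zeta)\le\vf(x)
\end{equation}
for $(x,\zeta)$ near $(x_0,\zeta_0)$, with equality at $(x_0,\zeta_0)$. Put
\[
\xi=\nh\vf(x_0),\qquad \zeta(\sigma)=\big(\tau_0+\sigma,\ y_0\,\delta_{e^{\tau_0+\sigma}}(x_0^{-1})\big),\qquad\kappa(\sigma)=P(\zeta(\sigma)).
\]
Then $\kappa'(0)=0$. If $\beta>0$ and $\kappa''(0)\ge-1/\beta$, there is a $C^2$ function $\psi$ touching $v\circ S_{\zeta_0}$ from above at $x_0$, with
\[
\nh\psi(x_0)=\xi,\qquad\nh^2\psi(x_0)\le\nh^2\vf(x_0)-\beta\,\xi\otimes\xi .
\]
\end{lemma}

\begin{proof}
We have $\zeta(0)=\zeta_0$ and $S_{\zeta(\sigma)}(x_0\,\delta_{e^{-\sigma}}z)=S_{\zeta_0}(x_0z)$. Hence, for small $z$ and $\sigma$,
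\begin{equation}\label{free}
v(S_{\zeta_0}(x_0z))\le\vf(x_0\,\delta_{e^{-\sigma}}z)-\kappa(\sigma).
\end{equation}
Taking $z=0$ shows that $\kappa$ has a local maximum at $0$, so $\kappa'(0)=0$. Define $\psi(x_0z)$ as the right side of \eqref{free} with $\sigma=\beta\langle\xi,z_1\rangle$, where $z_1$ is the component of $z$ in $\cg_1$. Then $\psi$ touches $v\circ S_{\zeta_0}$ from above at $x_0$. For $a\in\cg_1$, \eqref{taylor} gives
\[
\psi(x_0a)=\psi(x_0)+\langle\xi,a\rangle+\tfrac12\langle\nh^2\vf(x_0)a,a\rangle-\big(\beta+\tfrac12\kappa''(0)\beta^2\big)\langle\xi,a\rangle^2+o(|a|^2).
\]
Since $\beta+\frac12\kappa''(0)\beta^2\ge\beta/2$, the lemma follows.
\end{proof}

We apply it to the following functions $P$. For $0<h\le\frac12$, $0<\rho\le h/2$ and $\ve>0$, let
\begin{equation}\label{P}
\zeta_h=(h,0),\qquad\mathscr B=\{|\zeta-\zeta_h|\le\rho\},\qquad P(\zeta)=\ve\sqrt{\rho^2-|\zeta-\zeta_h|^2}.
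\end{equation}
Suppose that $|x_0|,|y_0|\le R$ and that $\zeta_0$ is interior to $\mathscr B$. The second derivative of $|\zeta(\sigma)-\zeta_h|^2$ at $\sigma=0$ is at most a constant $C_0=C_0(\G,R)\ge2$. Since $\kappa'(0)=0$, we get $2\kappa(0)\kappa''(0)=(\kappa^2)''(0)\ge-C_0\ve^2$. So Lemma \ref{L:gain} applies with
\begin{equation}\label{beta}
\beta=\frac{2P(\zeta_0)}{C_0\ve^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
(a) We first show, by the argument of \cite{DGS}, that
\begin{equation}\label{mono}
f\circ S_{(\tau,g)}\le f\qquad\text{if }0<\tau\le1,\ |g|\le c_0\tau .
\end{equation}
Let $S=S_{(\tau,g)}$. By Lemma \ref{L:cone}, $S^{-1}$ maps $\Om_0$ and $\overline\Om_1$ into themselves. Hence $W=\max\{f,f\circ S\}$ equals $f$ outside $\Om$. Let $\vf$ touch $W$ from above at $x_0\in\Om$. If $W(x_0)=f(x_0)$, then $\vf$ touches $f$. Otherwise $f(Sx_0)>0$, so $Sx_0\in\Om$, and $\vf\circ S^{-1}$ touches $f$ there. In both cases $\F(\nh\vf,\nh^2\vf)\ge0$ at $x_0$, by (ii). Thus $W$ is a subsolution, and (iii) gives \eqref{mono}.

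\smallskip

(b) In \eqref{P} take $\rho=c_0h/2$ and $\ve^2=2/C_0$. Then \eqref{mono} applies to every $\zeta\in\mathscr B$, and \eqref{beta} reads $\beta=P(\zeta_0)$. Define
\[
W(x)=\max\Big\{f(x),\ \max_{\zeta\in\mathscr B}\Phi\big(\Phi^{-1}(f(S_\zeta x))+P(\zeta)\big)\Big\}.
\]
This function is continuous and equals $f$ outside $\Om$. We claim that it is a subsolution in $\Om$.

Let $\vf_0$ touch $W$ from above at $x_0\in\Om$. We may assume that $W(x_0)>f(x_0)$. Let $\zeta_0$ realize the inner maximum, and let $y_0=S_{\zeta_0}x_0$. By \eqref{mono},
\[
0<f(y_0)\le f(x_0)<W(x_0)\le1 .
\]
So $y_0\in\Om$, $W(x_0)<1$ and $P_0:=P(\zeta_0)>0$. In particular $\zeta_0$ is interior to $\mathscr B$. Now \eqref{touch} holds with $v=\Phi^{-1}(f)$ and $\vf=\Phi^{-1}(\vf_0)$. Let $\psi$ be given by Lemma \ref{L:gain}, and put $v_0=v(y_0)$. Since $\Phi''(s)=-s\Phi'(s)$, at $x_0$ we have
\begin{align*}
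\nh^2\Phi(\psi)&\le\Phi'(v_0)\big[\nh^2\vf-(v_0+P_0)\,\xi\otimes\xi\big],\\
\nh^2\vf_0&=\Phi'(v_0+P_0)\big[\nh^2\vf-(v_0+P_0)\,\xi\otimes\xi\big].
\end{align*}
With $c=\Phi'(v_0)/\Phi'(v_0+P_0)$, this gives $\nh\Phi(\psi)=c\,\nh\vf_0$ and $\nh^2\Phi(\psi)\le c\,\nh^2\vf_0$ at $x_0$. The function $\Phi(\psi)\circ S_{\zeta_0}^{-1}$ touches $f$ from above at $y_0$. By (i),
\[
\F\big(ce^{-\tau_0}\nh\vf_0(x_0),\ ce^{-2\tau_0}\nh^2\vf_0(x_0)\big)\ge0 .
\]
As $\tau_0>0$, (ii) yields $\F(\nh\vf_0,\nh^2\vf_0)\ge0$ at $x_0$. This proves the claim.

\smallskip

(c) By (iii), $W\le f$. The choice $\zeta=\zeta_h$ gives \eqref{gauss} for $\la=e^h$, with $\gamma=\ve c_0/2$. The general case follows by iteration. Finally, if $0<\tau\le1$ and $|g|\le c_0\tau/2$, then \eqref{mono} gives
\[
f(g\,\delta_{e^\tau}x)=f(S_{(\tau/2,g)}\delta_{e^{\tau/2}}x)\le f(\delta_{e^{\tau/2}}x).
\]
Together with \eqref{gauss}, this shows that $f$ is strictly starshaped.
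\end{proof}

\section{Proof of Theorem \ref{T:q}}\label{S:q}

Each dilation orbit in $\G\setminus\{0\}$ meets $\Om$ in a nonempty open arc. Since $\Sigma$ is connected, so is $\Om$, and the Harnack inequality gives $0<f<1$ in $\Om$. The sets
\[
D_\ell=\{\ell<f<1-\ell\},\qquad 0<\ell<\tfrac12,
\]
are relatively compact in $\Om$ and exhaust it. For $h>0$ put
\[
w_h=f-f\circ\delta_{e^h}.
\]
For $\ve>0$ the set $\{w_h<-\ve\}$ is relatively compact in $\Om\cap\delta_{e^{-h}}(\Om)$. So $w_h\ge0$ by the weak comparison principle. It suffices to prove:
\begin{itemize}
\item[(A)] $f$ is locally Lipschitz in $\Om$ for the Euclidean distance;
\item[(B)] for each $\ell$ there is $c>0$ such that $w_h\ge ch$ on $D_\ell$ for small $h$.
\end{itemize}
Indeed, these give $f(g\,\delta_{e^\tau}x)\le f(x)-c\tau+C|g|$ on $D_\ell$ for small $\tau$ and $g$.

\subsection{The case $1<q\le2$}
Fix $0<\ell_0<1/8$. Let $S$ be a similarity so close to the identity that $f\circ S$ is a solution in $D_{\ell_0/4}$. The constants below may depend on $f$ and $\ell_0$, but not on $S$. Put
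\[
w=f-f\circ S,\qquad b=|\nh f|+|\nh(f\circ S)|,\qquad d\mu=(1+b^q)\mathbf 1_{D_{\ell_0}}\,dx .
\]
Let $\mathcal A$ be the difference of the vector fields $|\nh u|^{q-2}\nh u$ for $u=f$ and $u=f\circ S$. Then
\begin{equation}\label{struct}
\sum_iX_i\mathcal A_i=0,\qquad\langle\mathcal A,\nh w\rangle\ge c\,b^{q-2}|\nh w|^2,\qquad|\mathcal A|\le Cb^{q-2}|\nh w| .
\end{equation}
All integrands containing $b^{q-2}$ are taken to be $0$ where $b=0$.

We need a trace inequality of the type in \cite{A}.

\begin{lemma}\label{L:trace}
There is $q_0\in(1,q)$ such that $\|\phi\|_{L^q(\mu)}\le C\|\nh\phi\|_{L^{q_0}}$ for all horizontal Sobolev functions $\phi$ with compact support in $D_{\ell_0}$.
\end{lemma}

\begin{proof}
By (P1), $\mu(B(x,r))\le Cr^{Q-q+q\alpha}$ for some $\alpha\in(0,1)$. We have $(Q-q+q\alpha)/q+Q/q'=Q-1+\alpha$, where primes denote conjugate exponents. So we can choose $q_0<q$, $0<s<Q-q+q\alpha$ and $0<t<Q$ with $s/q+t/q_0'=Q-1$. Apply H\"older's inequality to \eqref{riesz}, with exponents $q$, $qq_0/(q-q_0)$ and $q_0'$. Since $d(x,\cdot)^{-t}$ is locally integrable,
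\[
|\phi(x)|^q\le C\|\nh\phi\|_{L^{q_0}}^{q-q_0}\int|\nh\phi(y)|^{q_0}d(x,y)^{-s}dy .
\]
Now integrate in $x$, using $\int d(x,y)^{-s}d\mu(x)\le C$.
\end{proof}

Let $\ell_0\le\ell_1<1/4$. We consider two kinds of functions on $D_{\ell_1}$:
\begin{align}
V&=\pm\frac{4w}{M}-1,&&\text{where }M>0,\ M\ge\sup_{D_{\ell_1}}|w|;\label{V1}\\
V&=\log\frac{a}{w+\ve},&&\text{where }w\ge0\text{ and }a,\ve>0.\label{V2}
\end{align}

\begin{lemma}\label{L:DG}
Let $V$ be as in \eqref{V1} or \eqref{V2}. Then
\begin{equation}\label{cacc}
\|\nh V\|_{L^q(D_{\ell_1+t})}\le C/t\qquad\text{for }0<t<1/4 .
\end{equation}
Moreover, there are $\theta,A>0$, independent of $S,\ell_1,t,M,a,\ve$, such that
\[
|\{V>0\}\cap D_{\ell_1}|\le\theta t^A\quad\Longrightarrow\quad V\le1\ \text{ in }D_{\ell_1+t}.
\]
\end{lemma}

\begin{proof}
Let $\ell\ge\ell_1$ and $\eta=\bar\eta(f)$, where $\bar\eta\in C_c^1((\ell,1-\ell))$ and $0\le\bar\eta\le1$. Put $E=\{V>s\}\cap D_\ell$. In case \eqref{V1} take $s\ge-6$, and test \eqref{struct} with $\eta^2(V-s)_+$; note that $V-s\le9$. In case \eqref{V2} take any $s\in\R$, and test with $\eta^2(e^V-e^s)_+$; note that $e^V(w+\ve)=a$ is constant. In both cases the Cauchy--Schwarz inequality gives
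\[
\int_E\eta^2b^{q-2}|\nh V|^2\le C\int_Eb^{q-2}|\nh\eta|^2\le C\|\bar\eta'\|_\infty^2\,\mu(E).
\]
The last step uses $|\nh\eta|\le\|\bar\eta'\|_\infty b$, which is why we cut off with a function of $f$. Since $q\le2$, H\"older's inequality yields
\begin{equation}\label{energy}
\int_E\eta^q|\nh V|^q\le\Big(\int_E\eta^2b^{q-2}|\nh V|^2\Big)^{q/2}\Big(\int_Eb^q\Big)^{1-q/2}\le C\|\bar\eta'\|^q_\infty\,\mu(E).
\end{equation}
Taking $s$ below the infimum of $V$ proves \eqref{cacc}.

Next let $s_j=1-2^{-j}$, $l_j=\ell_1+ts_j$ and $E_j=\{V>s_j\}\cap D_{l_j}$. Choose $\bar\eta_j$ supported in $(l_j,1-l_j)$, equal to $1$ on $[l_{j+1},1-l_{j+1}]$, with $|\bar\eta_j'|\le C2^j/t$. The function
\[
\phi_j=\bar\eta_j(f)\min\{(V-s_j)_+,2^{-j-1}\}
\]
vanishes outside $E_j$ and equals $2^{-j-1}$ on $E_{j+1}$. By \eqref{energy}, $\|\nh\phi_j\|_{L^q}^q\le C(2^j/t)^q\mu(E_j)$. Lemma \ref{L:trace} and H\"older's inequality give, with $\sigma=q/q_0-1>0$,
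\[
\mu(E_{j+1})\le C(4^j/t)^q\,|E_j|^\sigma\mu(E_j).
\]
For $j=0$ this shows that $\mu(E_1)\le Ct^{-q}|E_0|^\sigma$. For $j\ge1$ we use $|E_j|\le\mu(E_j)$. The resulting superlinear recursion forces $\mu(E_j)\to0$ if $\mu(E_1)\le ct^{q/\sigma}$, and this holds when $|E_0|\le\theta t^A$ with suitable $\theta$ and $A$. Then $V\le1$ a.e. in $D_{\ell_1+t}$, and everywhere there by continuity.
\end{proof}

\begin{proof}[Proof of {\rm(A)} for $q\le2$]
Take $Sx=gx$, so that $w=-D_gf$. Put $M(\ell)=\sup_{D_\ell}|w|$ and $I=\|w\|_{L^1(D_{\ell_0})}$; we may assume $I>0$. In \eqref{V1} choose $M=M(\ell_1)+4I/(\theta t^A)$. By Chebyshev's inequality Lemma \ref{L:DG} applies with both signs, so
\[
M(\ell_1+t)\le\tfrac12M(\ell_1)+\frac{2I}{\theta t^A}.
\]
Iterate along the levels $\ell_0(1+\vartheta^j)$, $j\ge0$, where $\frac12<\vartheta^A<1$. Since $M(\ell_0)\le1$, we get $M(2\ell_0)\le CI$. Then \eqref{cacc} gives $\|\nh w\|_{L^q(D_{3\ell_0})}\le CI$. As $\ell_0$ is arbitrary, \eqref{boot} holds in $\Om$, and Lemma \ref{L:boot} proves (A).
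\end{proof}

\begin{proof}[Proof of {\rm(B)} for $q\le2$]
Take $S=\delta_{e^h}$, so that $w=w_h\ge0$. An orbit $s\mapsto\delta_{e^s}x$ meets $D_{1/3}$ in an interval $(s_1,s_2)$. For small $h$, uniformly in the orbit,
\begin{equation}\label{ray}
\int_{s_1}^{s_2}w_h(\delta_{e^s}x)\,ds=\int_{s_1}^{s_1+h}f(\delta_{e^s}x)\,ds-\int_{s_2}^{s_2+h}f(\delta_{e^s}x)\,ds\ge\frac h4 .
\end{equation}
Hence $\int_{D_{1/3}}w_h\ge ch$. By (A) we also have $w_h\le Ch$ on $D_{1/3}$. So $w_h\ge ch$ on a subset of $D_{1/3}$ of measure at least $c$.

Let $V_0=\log\big(h/(w_h+\ve)\big)$. Cover $\overline{D_{\ell_0}}$ by finitely many balls that are relatively compact in $\Om$ and have connected union. By \eqref{cacc}, applied with a smaller $\ell_0$, the $L^q$ norm of $\nh V_0$ on these balls is bounded independently of $\ve$ and of small $h$. The Poincar\'e inequality then gives a constant $m_0$ with $\|V_0-m_0\|_{L^1(D_{\ell_0})}\le C$. Since $V_0\le C$ on a set of measure at least $c$, we have $m_0\le C$. Thus $\|(V_0)_+\|_{L^1(D_{\ell_0})}\le C$.

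For a large constant $T$, independent of $h$ and $\ve$, the function $V=V_0-T$ therefore satisfies $|\{V>0\}\cap D_{\ell_0}|\le\theta\ell_0^A$. It has the form \eqref{V2}, so Lemma \ref{L:DG} gives $w_h+\ve\ge e^{-T-1}h$ in $D_{2\ell_0}$. Let $\ve\to0$.
\end{proof}

\subsection{The case $k=2$, $2<q<\infty$}
Now $xy=x+y+\frac12[x,y]$, and $\nh f$ is locally H\"older continuous by (P4). We first study the open set $\mathscr R=\{x\in\Om\mid\nh f(x)\ne0\}$.

\begin{lemma}\label{L:reg}
{\rm(1)} For each compact $K\subset\Om$ there are $C,A_0$ such that, if $y\in K$, $0<s\le1$ and $|\nh f(y)|\ge s$, then
\[
\limsup_{y'\to y}\frac{|f(y')-f(y)|}{|y'-y|}\le Cs^{-A_0}.
\]
{\rm(2)} For each compact $K\subset\mathscr R$ there is $c>0$ such that $w_h\ge ch$ on $K$ for small $h$.
\end{lemma}

\begin{proof}
(1) Let $\alpha$ be the H\"older exponent of $\nh f$ near $K$, and let $r=cs^{1/\alpha}\le1$. For small $c$ we have $|\nh f-\nh f(y)|\le|\nh f(y)|/2$ on $B(y,2r)\subset\Om$. Put $u(z)=f(y\,\delta_rz)$. For $|g|$ below a constant depending only on $\G$, the function $D_gu$ solves in $B(0,1)$ a linear equation whose ellipticity ratio depends only on $q$. By (P2), \eqref{boot} holds with constants depending only on $\G$ and $q$. Lemma \ref{L:boot} gives $|u(z)-u(0)|\le C|z|$ near $0$. Scaling back, we obtain the bound $Cr^{-2}$.

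(2) On compact subsets of $\mathscr R$ and for small $h$, the function $w_h\ge0$ solves a linear equation with ellipticity ratio independent of $h$. Suppose that the claim fails. By the Harnack inequality there are a component $U$ of $\mathscr R$ and a sequence $h_j\to0$ such that $w_{h_j}/h_j\to0$ locally uniformly in $U$. By the identity in \eqref{ray}, $f$ is constant on every arc of an orbit contained in $U$.

Fix $x\in U$, and let $s_0\in(0,1)$ be the first value at which $\delta_sx$ leaves $U$ as $s$ decreases from $1$. For each $s\in(s_0,1]$ we have $f\circ\delta_s=f$ near $x$. Hence
\[
f(\delta_sx)=f(x),\qquad s\,\nh f(\delta_sx)=\nh f(x).
\]
Letting $s\to s_0$, the first identity shows that $\delta_{s_0}x\in\Om$, and the second that $\delta_{s_0}x\in\mathscr R$. So $\delta_{s_0}x\in U$, a contradiction.
\end{proof}

Where $\nh f$ is small we use a second gain, which comes from the commutators.

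\begin{lemma}\label{L:comm}
Let $|x_0|,|\zeta_0|\le R$, and assume \eqref{touch} only for $\zeta=(\tau_0,g)$, with equality at $(x_0,\zeta_0)$. Put $\xi=\nh\vf(x_0)$ and $G=|D_gP(\zeta_0)|$, and let $K>0$ be an upper bound for $|D_g^2P(\zeta_0)|$. There is $c_*=c_*(\G,R)>0$ such that, if $|\xi|\le c_*G$, some $C^2$ function $\psi$ touches $v\circ S_{\zeta_0}$ from above at $x_0$ and satisfies
\[
\nh\psi(x_0)=\xi,\qquad\nh^2\psi(x_0)=\nh^2\vf(x_0)-E,\qquad E\ge0,\qquad\tr E\ge\frac{c_*G^2}{K+G}.
\]
\end{lemma}

\begin{proof}
Put $g(n)=g_0\,\delta_{e^{\tau_0}}(x_0nx_0^{-1})$ and $\tilde P(n)=P(\tau_0,g(n))$. In step two the map $n\mapsto g(n)$ is affine, and its linear part and the inverse of that part are bounded in terms of $R$. So $|D\tilde P(0)|$ is comparable to $G$, and $|D^2\tilde P(0)|\le CK$. Since $S_{(\tau_0,g(n))}(x_0z')=S_{\zeta_0}(x_0nz')$, for small $z,z'$ we have
\begin{equation}\label{free2}
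v(S_{\zeta_0}(x_0z))\le\vf(x_0z')-\tilde P(zz'^{-1}).
\end{equation}
For $z=0$ the right side has a minimum at $z'=0$. Hence $-D\tilde P(0)=\xi+\omega$ for some $\omega\in\cg_2$. If $c_*$ is small, $|\omega|$ is comparable to $G$. Define a skew-symmetric matrix $J$ by $\langle Ja,a'\rangle=\langle\omega,[a,a']\rangle$. As $[\cg_1,\cg_1]=\cg_2$, the norm $|J|$ is also comparable to $G$. Here matrices carry the Hilbert--Schmidt norm.

Put $M=\nh^2\vf(x_0)$, $T=M-J/2$, $\Lambda=|M|+CK$ and $B=-T/\Lambda$. Define $\psi(x_0z)$ as the right side of \eqref{free2} with $z'=z+Bz_1$. For $z=a\in\cg_1$ we have $zz'^{-1}=-Ba-\frac12[a,Ba]$. By \eqref{taylor},
\[
\psi(x_0a)\le\psi(x_0)+\langle\xi,a\rangle+\tfrac12\langle Ma,a\rangle+\langle Ta,Ba\rangle+\tfrac\Lambda2|Ba|^2+o(|a|^2).
\]
Thus $\nh\psi(x_0)=\xi$ and $E\ge T^{\mathsf T}T/\Lambda$. Since $M$ is symmetric and $J$ is skew-symmetric,
\[
\tr E\ge\frac{|M|^2+|J|^2/4}{|M|+CK}\ge\frac{c\,|J|^2}{|J|+K}.
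\]
The last inequality follows by considering $|M|\le|J|$ and $|M|\ge|J|$ separately.
\end{proof}

We also record how a gain $E$ is used. Let $\chi_1,\chi_2$ be $C^2$ functions with positive derivatives, and put $\beta_i=\chi_i''/(\chi_i')^2$. Let $\vf=\chi_2(\vf_0)$ and $y_0=S_{\zeta_0}x_0\in\Om$. Suppose that $\psi$ touches $\chi_1(f)\circ S_{\zeta_0}$ from above at $x_0$, and that at this point $\nh\psi=\nh\vf=\xi\neq0$ and $\nh^2\psi=\nh^2\vf-E$ with $E\ge0$. By (P3) and \eqref{Lxi},
\[
\mathscr L_\xi\nh^2\psi\ge(q-1)\beta_1(f(y_0))|\xi|^2 .
\]
Moreover $\chi_2'\nh^2\vf_0=\nh^2\vf-\beta_2\,\xi\otimes\xi$ and $\mathscr L_\xi E\ge\tr E$. Therefore
\begin{equation}\label{crit}
\tr E\ge(q-1)\big[\beta_2(\vf_0(x_0))-\beta_1(f(y_0))\big]|\xi|^2\quad\Longrightarrow\quad\Delta_{\cH,q}\vf_0(x_0)\ge0 .
\end{equation}
If $\xi=0$, the conclusion is trivial because $q>2$.

\begin{proof}[Proof of {\rm(A)} for $k=2$]
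Fix $\ell<1/4$. Let $A_0$ be given by Lemma \ref{L:reg}(1) for $\overline{D_\ell}$, and let $A=\max\{2,A_0\}$. Put
\[
\chi(t)=\int_0^t\big((s-\ell)(1-\ell-s)\big)_+^A\,ds,\qquad v=\chi(f),\qquad\eta(t)=\operatorname{dist}\big(t,\R\setminus(\ell,1-\ell)\big).
\]
On $(\ell,1-\ell)$ we have $c\eta^A\le\chi'\le\eta^A$, and $\beta=\chi''/(\chi')^2$ satisfies $|\beta'|\le C\eta^{-A-2}$. For $L\ge1$ let
\[
V(x)=\max_{g}\{v(gx)-L|g|\},\qquad O=\{V>v\}.
\]
We show that $O$ is empty for large $L$. Then $v$ is Lipschitz, and (A) follows since $\ell$ is arbitrary. The constants below do not depend on $L$.

Let $x_0\in O$, let $g_0$ realize the maximum, and put $y_0=g_0x_0$. Then
\[
0<L|g_0|<v(y_0)-v(x_0)\le\eta_0^A,\qquad\text{where }\eta_0=\max_{[f(x_0),f(y_0)]}\eta .
\]
In particular $\eta_0>0$ and $|g_0|\le1/L$. For large $L$, uniform continuity gives $x_0,y_0\in D_{\ell/2}$. As $\nh f$ is locally bounded,
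\[
f(y_0)-f(x_0)\le C|g_0|^{1/2}\le CL^{-1/2}\eta_0^{A/2}\le\eta_0/2 .
\]
So $\eta_0/2\le\eta\le\eta_0$ on $[f(x_0),f(y_0)]$, and $x_0,y_0\in D_\ell$. Thus $O\subset D_\ell$. Inverting $\chi$ on $[\ell,1-\ell]$, we define $W=\chi^{-1}(V)\in C(\overline O)$. It satisfies $W=f$ on $\p O$ and $f(x_0)<W(x_0)<f(y_0)$.

We claim that $W$ is a subsolution in $O$. Let $\vf_0$ touch $W$ from above at $x_0$, and put $\vf=\chi(\vf_0)$. Then \eqref{touch} holds with $\tau=0$ and $P=-L|g|$. In particular $\xi=\nh\vf(x_0)=\nh v(y_0)$, so $|\xi|\le\eta_0^A|\nh f(y_0)|\le C$. For large $L$, Lemma \ref{L:comm} applies with $G=L$ and $K=CL/|g_0|$, and gives $\tr E\ge cL|g_0|$. On the other hand, $v(y_0)-V(x_0)=L|g_0|$, so
\[
|\beta(W(x_0))-\beta(f(y_0))|\,|\xi|^2\le C\eta_0^{-2A-2}L|g_0|\,|\xi|^2\le C\,\frac{|\nh f(y_0)|^2}{\eta_0^2}\,L|g_0| .
\]
Hence \eqref{crit}, with $\chi_1=\chi_2=\chi$, applies if $|\nh f(y_0)|\le c_1\eta_0$ for a small constant $c_1$.

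The opposite inequality cannot hold for large $L$. If it did, Lemma \ref{L:reg}(1) would bound the Euclidean slope of $v$ at $y_0$ by $C\eta_0^A(c_1\eta_0)^{-A_0}\le C$. But comparing $g_0$ with $(1-t)g_0$ in the definition of $V(x_0)$, and letting $t\to0^+$, shows that this slope is at least $L/C$.

So $W$ is a subsolution. By (P3), $W\le f$ in $O$, which is possible only if $O$ is empty.
\end{proof}

\begin{proof}[Proof of {\rm(B)} for $k=2$]
Fix $\ell<1/8$. By (A) there is $L\ge1$ such that $\zeta\mapsto f(S_\zeta x)$ is $L$-Lipschitz near $\zeta=0$ for all $x\in\overline{D_\ell}$. Let $\mathscr B$ and $P$ be as in \eqref{P}, with $\rho=\theta h$ and $\ve\le1$. We will choose, in this order, the small constants $\ve$, $s$, $\theta$, and then an upper bound for $h$.

Take a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=0$ on $[2\ell,1-2\ell]$ and $\vartheta=1$ outside $(\ell,1-\ell)$. Put $\chi(t)=t+2L\rho\,\vartheta(t)$. For small $\rho$ we have $\chi'\ge\frac12$ and $(q-1)|\chi''|/(\chi')^2\le C_1\rho$, where $C_1\ge1$ depends only on $q,\ell,L$. On $\overline{D_\ell}$ define
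\[
V(x)=\max_{\zeta\in\mathscr B}\{f(S_\zeta x)+P(\zeta)\},\qquad W=\chi^{-1}(V).
\]
Since $V\le f-w_h+2L\rho$, we have $W\le f$ on $\p D_\ell$. Moreover $w_h<2L\theta h$ on the set $O=\{x\in D_\ell\mid W>f\}$. Given $s>0$, apply Lemma \ref{L:reg}(2) to $\overline{D_\ell}\cap\{|\nh f|\ge s\}$. It shows that $|\nh f|<s$ on $O$, once $\theta$ and $h$ are small.

Let $\vf_0$ touch $W$ from above at $x_0\in O$, put $\vf=\chi(\vf_0)$, and let $\zeta_0$ realize $V(x_0)$. Since $P$ has infinite slope on $\p\mathscr B$, the point $\zeta_0$ is interior, and $\Gamma:=|DP(\zeta_0)|\le L$. So \eqref{touch} holds with $v=f$. For small $h$, the vector $\xi=\nh\vf(x_0)=\nh(f\circ S_{\zeta_0})(x_0)$ satisfies $|\xi|\le2s$. A direct computation gives
\[
P(\zeta_0)=\frac{\ve^2\rho}{\sqrt{\ve^2+\Gamma^2}},\qquad|D^2P(\zeta_0)|\le C\,\frac{\ve^2+\Gamma^2}{P(\zeta_0)}\le\frac{C_\ve}{\rho}.
\]
By \eqref{crit}, with $\chi_1(t)=t$ and $\chi_2=\chi$, it is enough to obtain a gain $\tr E\ge C_1\rho|\xi|^2$. We fix $\ve=1/(C_0C_1)$ and distinguish two cases.

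If $\Gamma\le\ve$, Lemma \ref{L:gain} and \eqref{beta} give $E\ge\beta\,\xi\otimes\xi$ with $\beta\ge\rho/(C_0\ve)=C_1\rho$.

If $\Gamma>\ve$, the relation $\kappa'(0)=0$ in Lemma \ref{L:gain} gives $|\p_\tau P(\zeta_0)|\le C|D_gP(\zeta_0)|$. Hence $c\ve\le|D_gP(\zeta_0)|\le L$. For small $s$, Lemma \ref{L:comm} applies and gives $\tr E\ge c_\ve\rho$, with $c_\ve$ independent of $s,\theta,h$. This is at least $4C_1\rho s^2$ if $s$ is small.

Thus $W$ is a subsolution in $O$, and $W=f$ on $\p O$. By (P3), $O$ is empty. The choice $\zeta=\zeta_h$ now gives $f(\delta_{e^h}x)+\ve\theta h\le\chi(f(x))=f(x)$ for $x\in D_{2\ell}$. This proves (B), and completes the proof of Theorem \ref{T:q}.
\end{proof}

\begin{rem}
Garofalo \cite{G2} has shown that for $1<q<Q$ the positive fundamental solution of $-\Delta_{\cH,q}$ vanishing at infinity is homogeneous. Any two of its open superlevel sets therefore form a starshaped condenser. In the cases covered by Theorem \ref{T:q}, it follows that this fundamental solution is locally Lipschitz away from the pole, and that its level sets are Lipschitz hypersurfaces transversal to $\Z$.
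\end{rem}

\section{Proof of Theorem \ref{T:ex}}\label{S:ex}

We write the points of $\G=\mathbb H^1\times\R$ as $(z,s,t)\in\R^2\times\R\times\R$, with
\[
(z,s,t)(z',s',t')=\big(z+z',\ s+s',\ t+t'+\tfrac12(z_1z_2'-z_2z_1')\big)
\]
and $\delta_\la(z,s,t)=(\la z,\la s,\la^2t)$. By the planar isoperimetric inequality,
\[
d\big((0,s,t),(0,s',t')\big)^2=(s-s')^2+4\pi|t-t'| .
\]
Put $x(\sigma,\la)=\delta_\la(0,\sigma,1/\pi)$, $a_\la=x(0,\la)$ and $b_\la=x(1,\la)$. For $\sigma\ge1$,
\begin{equation}\label{corner}
d(x(\sigma,\la),a_\mu)^2=\la^2\sigma^2+4|\la^2-\mu^2|\ge\max\{\la,\mu\}^2,
\end{equation}
and the inequality is strict if $\sigma>1$. Define
\begin{align*}
\Om_0&=B(0,20)\setminus\{a_\mu\mid\mu\ge1\},\\
\Om_1&=\{x\in B(0,10)\mid d(x,a_\mu)>\mu\text{ for all }\mu\ge1\}.
\end{align*}
Since $d(0,a_\mu)=2\mu$, we have $0\in\Om_1$, and the conditions with $\mu\ge10$ hold automatically. So $\Om_1$ is open. Clearly $\Om_0$ is open and $\overline\Om_1\subset\Om_0$. Both sets are starshaped, because $d(\delta_\la x,a_\mu)=\la\,d(x,a_{\mu/\la})$.

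Let $1\le\la\le2$. Then $a_\la\notin\Om_0$ and $d(a_\la,\overline\Om_1)\ge\la$. By \eqref{corner} and $d(0,b_\la)\le2\sqrt5$, we also have $b_\la\in\overline\Om_1$ and $d(b_\la,\G\setminus\Om_0)\ge\la$. Let $f$ be the potential in (P5). We claim that
\begin{equation}\label{cones}
f\le\frac{d(\cdot,a_\la)}{\la},\qquad 1-f\le\frac{d(\cdot,b_\la)}{\la}\qquad\text{in }\G .
\end{equation}
Both inequalities hold outside $\Om$. Let $U\subset\Om$ be the open set where the first one fails. On $\p U$ equality holds, so $\operatorname{Lip}(f;\overline U)\le1/\la$ by (P5). If $x\in U$, a geodesic from $x$ to $a_\la$ meets $\p U$ at some point $x'$, and then
\[
f(x)\le f(x')+\frac{d(x,x')}{\la}=\frac{d(x,a_\la)}{\la}.
\]
This is a contradiction, so $U$ is empty. The second inequality is proved in the same way.

For $0<\ell<1$, the point $x(\ell,\la)$ is at distance $\la\ell$ from $a_\la$ and at distance $\la(1-\ell)$ from $b_\la$. By \eqref{cones},
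\[
f\big(\delta_\la(0,\ell,1/\pi)\big)=\ell\qquad\text{for all }1\le\la\le2 .
\]
This proves Theorem \ref{T:ex}. \qed

\end{document}
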